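\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\om}{\omega}
\DeclareMathOperator{\re}{Re}

\title{On walks with different steps in different quadrants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A lattice walk is block-inhomogeneous when its domain is a union of quadrants, each with its own step set. Such walks arise in queueing theory and in the enumeration of walks avoiding a quadrant. They lead to coupled functional equations with several kernels, to which the classification of homogeneous walks does not apply. We classify them for any number of quadrants and arbitrary non-singular weighted small steps. The generating function is differentially algebraic, in all its variables and for all weights on the half-lines, if and only if every quadrant has a finite group and adjacent quadrants have the same discriminant. Otherwise it is differentially transcendental for almost all such weights. For two quadrants we also give transcendence criteria at prescribed weights. They show that gluing the Kreweras and reverse Kreweras models, both algebraic, produces a series which satisfies no algebraic differential equation.
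\end{abstract}

\section{Introduction}

\paragraph{Context.}
The nature of the series counting small step walks in a quadrant is governed by a group of birational maps. The series is D-finite exactly when the group is finite \cite{BMM,BK,KR}. Among the other unweighted models, nine are differentially algebraic (D-algebraic for short) \cite{BBMR}, and the remaining non-singular ones are differentially transcendental \cite{DHRS}.

For walks avoiding a quadrant, first studied in \cite{BM16}, Raschel and Trotignon \cite{RT} cut the cone along its diagonal. This gives a walk in two glued quadrants, with one step set in each and a third on the common half-line. They solved the mirror-symmetric case and left open the non-symmetric system, pointing out that the asymmetric Join-the-Shortest-Queue (JSQ) model has the same form. After further work on symmetric models \cite{DT,BM23}, Elvey Price \cite{EP} solved and classified walks in any number of quadrants, provided that \emph{one step set is used everywhere}.

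Much less is known when the step sets are unrelated. There are series expansions for the classical JSQ model \cite{AWZ} and reductions to Fredholm equations \cite[Chap.~10]{FIM}; see \cite{FFR} for a similar system for Brownian motion. Weights on the boundary of a single quadrant are studied for several families in \cite{BOR,BOX,Bo}. To our knowledge, no criterion for the nature of the series was available for two different kernels. This article provides one.

\paragraph{Block-inhomogeneous walks.}
A \emph{fan} consists of $M\geq1$ copies $\cQ_1,\dots,\cQ_M$ of $\mathbb N^2$, called \emph{sectors}, the vertical axis of $\cQ_k$ being identified with the horizontal axis of $\cQ_{k+1}$. If $M\geq3$ we may also glue $\cQ_M$ to $\cQ_1$. The quadrant, the half-plane, the three-quarter plane and the whole plane are fans. A fan is the disjoint union of an apex, of half-lines, and of the interiors of its sectors.

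From the interior of $\cQ_k$ the walk takes steps in $\{-1,0,1\}^2\setminus\{(0,0)\}$, whose non-negative weights are the coefficients of a Laurent polynomial $S_k(x,y)$. We make the usual non-singularity assumption:
\begin{enumerate}[label=(H)]
\item\label{H} No $S_k$ has all its steps in a closed half-plane bounded by a line through the origin.
\end{enumerate}
Each half-line has its own weights for the two steps along it and for the three steps towards each adjacent sector. The apex has a weight for the step to each of its neighbours. We call all these non-negative numbers the \emph{boundary weights}. A half-line with zero weights is absorbing, which is how confinement to a cone is expressed. The starting point is fixed and arbitrary.

\paragraph{Main results: groups and discriminants.}
Take coordinates in a sector such that a given half-line is the vertical axis, and write
\begin{equation}\label{eq:ABC}
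S(x,y)=xA(y)+B(y)+x^{-1}C(y),\qquad d(y)=y^2\bigl((1-tB)^2-4t^2AC\bigr).
\end{equation}
The polynomial $d$ is the discriminant of the kernel. Consider the two conditions:
\begin{enumerate}
\item[(F)] Every sector has a finite group.
\item[(D)] Two adjacent sectors have the same discriminant on their common half-line, that is, the same $B$ and the same product $AC$.
\end{enumerate}
Theorem~\ref{thm:main} states that under (F) and (D) the generating function is D-algebraic in $x$, $y$ and the length variable $t$, whatever the boundary weights. If either condition fails, it is differentially transcendental for almost all boundary weights. Theorem~\ref{thm:shape} gives the form of the solution in the first case. Theorem~\ref{thm:fixed} proves transcendence for two sectors at prescribed weights, and applies to unweighted models.

\paragraph{Strategy.}
Following \cite{FIM,KR,EP}, we lift the equation of each sector to the universal covering of its kernel curve. Under (D) all these curves coincide. Under (F) the coupled system then has cyclic monodromy and can be put in triangular form. This is akin to commutative matrix factorization, which Xu \cite{Xu} has applied to three-quadrant walks.

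When (D) fails, the branch points of one curve are singularities on the other, and the lifted series is no longer single-valued. We use its many branches. They all satisfy the same differential equations, and we find among them arbitrarily large families $r+\sum\varepsilon_kh_k$, $\varepsilon_k\in\{0,1\}$, with linearly independent $h_k$. No single equation has that many solutions.

\paragraph{Three consequences.}
First, (D) is automatic for a homogeneous walk. So every finite group model satisfying \ref{H} remains D-algebraic in the three-quarter plane, or in the whole plane, when the steps from each half-axis are changed arbitrarily. In particular the series counting these walks by length alone is D-algebraic.

Second, the two problems compared in \cite{RT} turn out to differ. The two wedges of a three-quadrant walk satisfy (D) even without symmetry, because their polynomials are $(A,B,C)$ and $(yC,B,A/y)$. Now take the JSQ model with service rates $\mu_1,\mu_2>0$, dedicated arrival rates $\lambda_1,\lambda_2>0$, and rate $\lambda>0$ for customers who choose. Here $B=0$ in both sectors, and the two products $AC$ differ by $\lambda\bigl(\mu_2-\mu_1+(\lambda_1-\lambda_2)y\bigr)$. Thus (D) holds only for symmetric rates.

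Third, finiteness of the groups is far from sufficient: two algebraic models can be glued into an unweighted, differentially transcendental one (Section~\ref{sec:example}).

\paragraph{What remains open.}
We do not determine all the exceptional boundary weights. Some exist, as the nine models of \cite{BBMR} show. Our negative results concern the endpoint variables and not $t$. We make no claim on the stationary distribution of the JSQ model.

\paragraph{Structure of the paper.}
\begin{itemize}[nosep]
\item Section~\ref{sec:prelim}: functional equations and parametrization of the kernel curves.
\item Section~\ref{sec:nature}: statements, examples and proofs.
\item Appendix~\ref{app:DA}: four lemmas on D-algebraic functions.
\item Appendix~\ref{app:t}: D-algebraicity in the length variable.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Kernel functional equations}

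Let $Q_k(x,y)$, $D_H(y)$ and $O$ count the weighted walks ending in the interior of $\cQ_k$, on the half-line $H$ and at the apex. The variable $t$ marks the length and $x,y$ mark the endpoint. A number $t>0$ is \emph{admissible} if the steps from any point have total weight less than $1/t$. All series then converge near the closed unit bidisc.

A \emph{side} is a pair $s=(\cQ,H)$ formed by a sector and one of its half-lines, with coordinates as in \eqref{eq:ABC}. We write $s'=(\cQ,H')$ for the other side of the same sector, and $\tilde s$ for the other side containing $H$. Terms with $\tilde s$ are omitted if there is no such side. Let $\beta_H(y)$ and $x\alpha_s(y)$ be the inventories of the steps along $H$ and from $H$ towards $\cQ$. Let $G_s(y)$ count the walks whose last step arrives on $H$ from $\cQ$, with $x$-increment $-1$. Let $g_\cQ$ count those whose last step goes from $(1,1)\in\cQ$ to the apex. Removing the last step of a walk gives
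\begin{align}
(1-tS)Q&=tx\alpha_s(y)D_H(y)+ty\alpha_{s'}(x)D_{H'}(x)-G_s(y)-G_{s'}(x)+R_\cQ(x,y),\label{eq:sector}\\
(1-t\beta_H)D_H&=G_s+G_{\tilde s}+R_H(y),\label{eq:line}\\
O&=\textstyle\sum_\cQ g_\cQ+\sum_Hg_H.\label{eq:apex}
\end{align}
Here $g_H=t\,[y^{-1}]\beta_H\cdot[y]D_H$, $R_\cQ=to_\cQ Oxy-g_\cQ$ and $R_H=to_HOy-g_H$, where $o_\cQ,o_H$ are the weights at the apex. The monomial of the starting point is added to the relevant $R_\cQ$ or $R_H$, or to the right side of \eqref{eq:apex}.

\subsection{Roots and curves defined by the kernel}

Put $\varphi(y)=\min_{x>0}S(x,y)=B+2\sqrt{AC}$ for $y>0$. By \ref{H}, $\varphi$ tends to infinity at $0$ and at $\infty$. We recall the uniformization of the kernel curve $tS(x,y)=1$, up to an affine change of the parameter.

\begin{lem}[{\cite[Chap.~3]{FIM}, \cite[Sec.~1--2]{DR}, \cite[Sec.~2]{EP}}]\label{lem:unif}
Assume \ref{H} and $0<t<1/S(1,1)$.
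\begin{enumerate}[label={\rm(\alph*)},nosep]
\item The quartic $d$ has four distinct roots $y_1,\dots,y_4$ in $\R\cup\{\infty\}$, of which $y_1<y_2$ are in the unit disc. The roots $y_2<1<y_3$ are consecutive and are the positive solutions of $t\varphi(y)=1$.
\item The curve is smooth and is isomorphic to $\C/(\eta\Z+2i\pi\Z)$ through elliptic functions $(X,Y)$ of order two. For some $0<\gamma<\eta$,
\[Y(-\om)=Y(\om),\qquad X(\gamma-\om)=X(\om).\]
The critical values of $Y$ are the $y_i$, with $Y(0)=y_2$ and $Y(\eta/2)=y_3$. Both $\eta$ and $Y$ depend only on the roots of $d$. The parametrization for the other side of the sector is $(Y,X)(\gamma/2-\om)$.
\item The set $\{|Y|<1\}$ consists of the $\eta\Z$-translates of a curved vertical strip $\Omega_Y\supset i\R$. The same holds for $X$, with $\Omega_X\supset\gamma/2+i\R$. The union $\Omega_X\cup\Omega_Y$ contains $\{0\leq\re\om\leq\gamma/2\}$, and $\Omega_X\cap\Omega_Y$ parametrizes the part of the curve in the unit bidisc.
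\item Real $\om$ parametrize the oval $\{x,y>0:tS=1\}$. Its lowest, leftmost, highest and rightmost points correspond to $0$, $\gamma/2$, $\eta/2$ and $(\eta+\gamma)/2$.
\end{enumerate}
\end{lem}

We denote by $\K$ the field of elliptic functions with periods $\eta$ and $2i\pi$. A function of $y$ lifts to an even, $2i\pi$-periodic function on $\Omega_Y$, for which we keep the same letter. Set
\[u_s(\om)=G_s(Y)-tX\alpha_s(Y)D_H(Y),\qquad\om\in\Omega_Y.\]
On the curve, \eqref{eq:sector} reads
\begin{equation}\label{eq:lift}
u_s(\om)+u_{s'}(\gamma/2-\om)=R_\cQ(X,Y).
\end{equation}
Hence $u_s$ is meromorphic near the strip $0\leq\re\om\leq\gamma/2$.

\subsection{Group of a sector}

The group of $S$ is generated by the involution $(x,y)\mapsto(C(y)/(xA(y)),y)$ and its analogue in $y$. On the curve these act as $\om\mapsto-\om$ and $\om\mapsto\gamma-\om$. If the group is finite, $\gamma/\eta$ is therefore rational for every $t$. If it is infinite, $\gamma/\eta$ is rational for at most countably many $t$, since a birational map which fixes infinitely many curves pointwise is the identity.

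\section{Nature of the generating functions}\label{sec:nature}

\subsection{Main results and discussion}

\begin{thm}\label{thm:main}
Fix a fan, step sets satisfying \ref{H}, and a starting point. The following are equivalent.
\begin{enumerate}[label={\rm(\roman*)},nosep]
\item For all boundary weights, all the series $Q_k$, $D_H$ and $O$ are D-algebraic in each of their variables, including $t$.
\item For a set of boundary weights of positive Lebesgue measure, all the series $D_H(y)$ are D-algebraic in $y$.
\item Conditions {\rm(F)} and {\rm(D)} hold.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:shape}
Assume {\rm(F)} and {\rm(D)}, and fix boundary weights and an admissible $t$. Each $D_H$ and each $G_s$ lifts to a meromorphic function on $\C$, which is a finite sum
\[\sum_jP_j(\zeta)\exp\int\Bigl(r_j+\zeta\,\frac{\lambda_j'}{\lambda_j}\Bigr)\mathrm d\om.\]
Here $\zeta$ is a primitive of an element of $\K$, while $r_j$, $\lambda_j$ and the coefficients of the polynomials $P_j$ are algebraic functions of $y$.
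\end{thm}

Our last result concerns the half-plane model of \cite{RT}, now with unrelated step sets. There are two sectors $\cQ^+$ and $\cQ^-$, and the apex and the two outer half-lines are absorbing. The common half-line $H$ has steps $\beta$ and $\alpha^\pm\neq0$, and we write $D=D_H$. Suppose that $\varphi^+\neq\varphi^-$, and label the sectors so that $\varphi^+>\varphi^-$ near $\infty$. The walk starts on $H$, and we assume that it can reach the interior of $\cQ^+$. We need two more conditions:
\begin{enumerate}
\item[(C1)] $(2A^+-\alpha^+)(2A^--\alpha^-)\neq2A^+A^-$.
\item[(C2)] The step set $S^+$ contains $\mathsf{NE}$, or contains both $\mathsf N$ and $\mathsf E$, or does not contain $\mathsf{SE}$. Alternatively, $\alpha^\pm\leq A^\pm$ and $2\beta\leq B^++B^-$ coefficientwise.
\end{enumerate}

\begin{thm}\label{thm:fixed}
In this setting, assume {\rm(C1)} and {\rm(C2)}. The series $D(y)$ is differentially transcendental in $y$ in each of the following cases:
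\begin{enumerate}[label={\rm(\alph*)},nosep]
\item the group of $S^+$ is infinite;
\item $\varphi^+<\varphi^-$ near $0$, whatever the two groups.
\end{enumerate}
\end{thm}

Both conditions hold for all step sets when $H$ inherits its steps from the two sectors, that is, when $\alpha^\pm=A^\pm$ and $\beta$ is the mean or the coefficientwise minimum of $B^+$ and $B^-$. Condition (C1) also holds for every unweighted model, since the difference of its two members is congruent to $\alpha^+\alpha^-\not\equiv0$ modulo $2$.

In Theorem~\ref{thm:main}, (i)$\Rightarrow$(ii) is trivial. We prove (iii)$\Rightarrow$(i) in Section~\ref{sec:shape} and Appendix~\ref{app:t}, and (ii)$\Rightarrow$(iii) in Section~\ref{sec:necessity}.

\subsection{Two examples}\label{sec:example}

Take the reverse Kreweras model $S^+=x+y+1/(xy)$ and the Kreweras model $S^-=xy+1/x+1/y$. Each has an algebraic quadrant series \cite{BMM}. We have
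\[\varphi^+(y)=y+2/\sqrt y,\qquad\varphi^-(y)=1/y+2\sqrt y,\]
so Theorem~\ref{thm:fixed}(b) applies with $\alpha^+=1$, $\alpha^-=y$ and $\beta=0$. In plain terms, consider walks from the origin in the half-plane $\{(i,j):j\geq0\}$ with steps
\[\{\mathsf E,\mathsf N,\mathsf{SW}\}\text{ if }i>0,\qquad\{\mathsf E,\mathsf{NW}\}\text{ if }i=0,\qquad\{\mathsf E,\mathsf S,\mathsf{NW}\}\text{ if }i<0.\]
The series counting those that end on the vertical axis is differentially transcendental.

Next, glue Gessel's model $x(1+y)+(1+1/y)/x$ to $x(y+2+1/y)+1/x$. Their groups have orders $8$ and $4$, and both have $B=0$ and $AC=y+2+1/y$. This model is D-algebraic for all weights on its three half-lines.

\subsection{Proof of Theorem~\ref{thm:shape}}\label{sec:shape}

By (D) and Lemma~\ref{lem:unif}, the sides $s$ and $\tilde s$ have the same function $Y$, and all sectors have the same period $\eta$. Let $\tilde X$ be the function $X$ of $\tilde s$. From \eqref{eq:line} and the definition of $u_s$ we get, on $\Omega_Y$,
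\begin{gather}
\Delta_HD_H=u_s+u_{\tilde s}+R_H,\qquad\Delta_H=1-t\beta_H-tX\alpha_s-t\tilde X\alpha_{\tilde s},\label{eq:Delta}\\
u_s(-\om)=u_s(\om)+t\alpha_s\bigl(X(\om)-X(-\om)\bigr)D_H(\om).\label{eq:reflect}
\end{gather}
The function $\Delta_H$ is non-zero, since it is positive at the point of $(0,\eta/2)$ where $Y=1$, at which $0<X,\tilde X<1$. Replace $\om$ by $-\om$ in \eqref{eq:lift} and use these two identities. Near $i\R$ we obtain
\begin{equation}\label{eq:delay}
u_{s'}(\om+\gamma/2)=a_s(\om)u_s(\om)+b_s(\om)u_{\tilde s}(\om)+c_s(\om),\qquad a_s,b_s,c_s\in\K.
\end{equation}
All shifts are positive. So this system continues all the $u_s$ meromorphically, strip after strip, to the right half-plane. Then \eqref{eq:reflect} continues them to $\C$.

By (F), all the numbers $\gamma/2$ and $\eta$ are multiples of some $h>0$. Let $U$ be the vector of all $u_s(\om+mh)$ with $0\leq mh<\gamma/2$, and let $T$ be the translation by $\eta$, which is $\K$-linear. Iterating \eqref{eq:delay} gives $TU=\mathsf BU+\mathsf c$, with $\mathsf B$ and $\mathsf c$ over $\K$. If $\mathsf P$ is the characteristic polynomial of $\mathsf B$, then $(T-1)\mathsf P(T)$ annihilates $U$. Hence it annihilates all $D_H$ and $G_s$. It remains to apply the following lemma.

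\begin{lem}\label{lem:cyclic}
Let $\mathcal M$ be the space of meromorphic functions on $\C/2i\pi\Z$ annihilated by a power of a given non-zero element of $\K[T]$. There are a finite extension $\K'$ of $\K$ and finitely many functions $\zeta,f_j$ such that
\[\mathcal M\subset\sum_j\K'[\zeta]f_j,\qquad\zeta'\in\K,\qquad f_j'/f_j\in\K'+\zeta\lambda_j'/\lambda_j\quad\text{with }\lambda_j\in\K'.\]
\end{lem}

\begin{proof}
Let $\K'$ be the splitting field of the polynomial and $\mathfrak X$ its compact Riemann surface. Pull the covering $\mathfrak X$ back to the cylinder, and choose a connected component $\mathfrak Y$. It is an infinite cyclic covering of $\mathfrak X$, whose group is generated by a power $\tau$ of $T$. The meromorphic functions on $\mathfrak Y$ fixed by $\tau$ form the field $\K'$. By Legendre's relation, a linear combination $\zeta$ of $\om$ and of the Weierstrass zeta function is $2i\pi$-periodic and satisfies $\tau\zeta=\zeta+1$.

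Every element of $\mathcal M$ is a sum of generalized eigenvectors of $\tau$, with eigenvalues $\lambda_j$ in a fixed finite subset of $\K'$. For each eigenvalue that occurs, choose $f_j\neq0$ with $\tau f_j=\lambda_jf_j$. If $(\tau-\lambda_j)^ng=0$, then $(\tau-1)^n(g/f_j)=0$, so $g/f_j\in\K'[\zeta]$ by induction on $n$. Finally, $f_j'/f_j-\zeta\lambda_j'/\lambda_j$ is fixed by $\tau$.
\end{proof}

This proves Theorem~\ref{thm:shape}. The field generated by $\K'$, $\zeta$ and the $f_j$ has finite transcendence degree and is stable under $\mathrm d/\mathrm dy$. So $D_H$ and $G_s$ are D-algebraic in $y$ for each admissible $t$, and hence as formal series by Lemma~\ref{lem:wronskian}. By \eqref{eq:sector}, each $Q_k$ is D-algebraic in $x$ and in $y$.

\subsection{Proof of Theorem~\ref{thm:main}: necessity of (F) and (D)}\label{sec:necessity}

Assume (ii). One of the identities $W_n(D_H)=0$ of Lemma~\ref{lem:wronskian} holds on a set of boundary weights of positive measure. Its coefficients are polynomials in these weights, so it holds identically.

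We may also move the starting point. Regard the boundary weights as indeterminates. Cutting a walk at its first visit to the apex gives $D_H=D_H^0+cD_H^{\rm apex}$, where $D_H^0$ is $D_H$ with zero apex weights and $c\neq0$ does not depend on $y$. So the series $D_H^{\rm apex}$ of walks from the apex is D-algebraic. Now keep a single step from the apex, to the point $(1,1)$ of a chosen sector. Up to a constant factor we obtain the series of walks from $(1,1)$, absorbed at the apex. These are therefore D-algebraic for all weights on the half-lines and all admissible $t$.

Fix $0<t<1/\max_kS_k(1,1)$. We test two choices of weights.

\begin{proposition}\label{prop:finite}
In every sector, $\gamma/\eta$ is rational.
\end{proposition}

\begin{proof}
Start at $(1,1)$. Give the weight $a_0/t$, with $0<a_0<1$, to the step $(0,1)$ from the horizontal half-line $H'$, and set all other boundary weights to zero. With $G=G_s+g_\cQ$, equations \eqref{eq:sector} and \eqref{eq:line} give on the curve
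\begin{equation}\label{eq:source}
G(y)+(1-a_0y)D_{H'}(x)=xy.
\end{equation}
The lift of $G$ is even and that of $D_{H'}$ is symmetric about $\gamma/2$. Hence
\begin{equation}\label{eq:additive}
D_{H'}(\om+\gamma)-D_{H'}(\om)=b_0(\om):=\frac{(X(-\om)-X(\om))Y(\om)}{1-a_0Y(\om)},
\end{equation}
and both lifts are meromorphic on $\C$. The function $b_0$ has poles at the two points $\pm\om_*$ of the torus where $Y=1/a_0$, unless $\om_*$ is a half-period. Its other poles lie in a finite set independent of $a_0$. So for all but countably many $a_0$, the pole $\om_*$ is the only one in its orbit under translation by $\gamma$. If $\gamma/\eta$ were irrational, this would contradict Lemma~\ref{lem:HS}.
\end{proof}

Keep such a value $a_0$ and write $\gamma/\eta=p/q$. The sum of the $q$ translates of $b_0$ has a pole at $\om_*$, so it is non-zero. By \eqref{eq:source} and \eqref{eq:additive},
\begin{equation}\label{eq:theta}
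G(\om+p\eta)=G(\om)+\theta(\om),\qquad0\neq\theta\in\K.
\end{equation}
Thus no non-zero multiple of $\eta$ is a period of $G$. As $G$ is even and $2i\pi$-periodic, it is not symmetric about any half-period with positive real part. In other words, \emph{at each of the four roots of $d$, some branch of $G(y)$ is ramified}.

\begin{proposition}\label{prop:disc}
The discriminants of two adjacent sectors have the same roots.
\end{proposition}

\begin{proof}
Suppose not. Mark the data of the first sector with a tilde, and use in it the starting point and the weight $a_0/t$ as above. On the common half-line $H$, add a step $(1,0)$ into the second sector and a step $(0,1)$, with weights $a/t$ and $b/t$, where $a,b>0$ and $a+b<1$. The walk never returns to the first sector, so $\tilde G$ does not depend on $(a,b)$. On the second curve,
\[(1-ax-by)D_H(y)+F(x)=\tilde G(y),\]
where $F$ is, up to an additive constant, the series of the far half-line of the second sector. So $F$ is D-algebraic.

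Put $\ell=1-aX-bY$, $\rho(\om)=\ell(-\om)/\ell(\om)$ and $\psi=\tilde G(Y)$. The lift of $F$ is meromorphic on a strip $\mathcal S=\{-\varepsilon<\re\om<\gamma+\varepsilon\}$, and near $i\R$
\begin{equation}\label{eq:target}
F(\om+\gamma)=\rho F(\om)+(1-\rho)\psi(\om).
\end{equation}
Write $\gamma/\eta=p/q$, $\rho_k=\rho(\om+k\gamma)$ and $\lambda=\rho_0\cdots\rho_{q-1}$. Let $\Sigma$ be the set of $\gamma\Z$-translates of the points where $Y$ is a root of $\tilde d$. It is discrete, and $\psi$ continues along every path avoiding it. Fix a base point $\om_0\in i\R$ on a horizontal line which avoids $\Sigma$.

Let $\Pi$ be the fundamental group of $(\C\setminus\Sigma)/(p\eta\Z+2i\pi\Z)$. An element $g$ is a path from $\om_0$ to $\om_0+n(g)p\eta$ modulo $2i\pi$. It acts on germs by continuation followed by translation back. This action is $\K$-linear and preserves differential equations with constant coefficients.

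Let $V_0$ be the $\C$-span of all branches of the functions $\psi(\om+k\gamma)$, $0\leq k<q$, and let $V=\K V_0$. Cut a path into pieces lying in translates of $\mathcal S$ and apply \eqref{eq:target} in the overlaps. This shows that $F$ continues along all paths, and that
\[gF\in\lambda^{n(g)}F+V.\]
Continuation changes each local branch of $\tilde Y^{-1}(Y(\om+k\gamma))$ by a sign and a period. The elements $g$ which change all these branches by translations in $\tilde p\tilde\eta\Z+2i\pi\Z$ form a normal subgroup $\Pi_0$ of finite index. By \eqref{eq:theta}, $V_0$ has finite dimension, and $\Pi_0$ acts on $V$ by commuting maps with $(g-1)^2=0$.

\smallskip\noindent\emph{Step 1. If $\lambda$ is non-constant, the differences $gF-g'F$ with $n(g)=n(g')$ span a finite-dimensional space over $\C$.}

The group $\Pi$ acts on the affine space $F+V$ by $g\star f=\lambda^{-n(g)}gf$. Let $N$ be the set of $g\in\Pi_0$ which have $n(g)=0$ and act trivially on $V$. It is a normal subgroup, contains the commutators of $\Pi_0$, and acts by translations. Choose $\tau\in\Pi_0$ with $n=n(\tau)\neq0$.

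Suppose that an element of $N$ translates by $v\neq0$. Its conjugates by powers of $\tau$ translate by
\[v_l=\lambda^{-ln}\bigl(v+l(\tau-1)v\bigr),\qquad l\geq0.\]
The vector $(\tau-1)v$ is zero or $\K$-independent of $v$. So the $v_l$ are linearly independent over $\C$, like the powers of $\lambda$. All finite sums $F+\sum_{l\in I}v_l$ are branches of $F$, which contradicts Lemma~\ref{lem:cube}.

Hence $N$ acts trivially, and the action of $\Pi_0$ is commutative. The linear part $\lambda^{-n}\tau$ of $\tau\star$ does not have the eigenvalue $1$, so $\tau\star$ has a unique fixed point $e$. This is the unique fixed point of $\Pi_0$, so it is fixed by $\Pi$. Write $F=e+v$ with $v\in V$. If $n(g)=n(g')$, then $gF-g'F=gv-g'v$. The orbit of $v$ spans a finite-dimensional space over $\C$, because $v$ is a finite $\K$-combination of elements of $V_0$.

\smallskip\noindent\emph{Step 2. For almost all $(a,b)$, $\lambda$ is non-constant and these differences span an infinite-dimensional space.}

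Let $\psi_k$ be the branch of $\psi(\om+k\gamma)$ obtained by horizontal continuation. Some $\psi_k$ with $k\geq0$ is not single-valued on $\mathcal S\setminus\Sigma$. Otherwise the even function $\psi$ would be single-valued on $\C\setminus\Sigma$, and $\tilde G$ could ramify only at roots of $d$. But it ramifies at all four roots of $\tilde d$.

Let $k_0$ be the least such index, and let $\Gamma$ be a loop in $\mathcal S\setminus\Sigma$ which changes $\psi_{k_0}$. Put $j_k=(\Gamma-1)\psi_k$; these germs do not depend on $(a,b)$. Iterate \eqref{eq:target} horizontally and apply $\Gamma-1$. Since $\Gamma F=F$, we obtain the differences
\[J_n=(\Gamma-1)F(\om+nq\gamma)=\sum_{k_0\leq k<nq}\rho_{nq-1}\cdots\rho_{k+1}(1-\rho_k)j_k.\]

Choose $\om_1$ near $\om_0$ such that all $j_k$ are holomorphic at $\om_1$, $j_{k_0}(\om_1)\neq0$, and the $2q$ points $(X,Y)(\pm\om_1+k\gamma)$ are distinct, finite and non-zero. For the moment, choose complex $(a,b)$ such that the line $ax+by=1$ contains $(X,Y)(\om_1+k_0\gamma)$ and none of the other points. Then $\rho_k$ has a pole at $\om_1$ if $k\equiv k_0\pmod q$, and is finite and non-zero there otherwise. So $\lambda$ is non-constant. Moreover the term $k=k_0$ of $J_n$ has a pole of strictly higher order than the others, and this order increases with $n$. The $J_n$ with $nq>k_0$ are thus linearly independent.

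These properties express the non-vanishing of $\lambda'$ and of countably many Wronskians, all rational in $(a,b)$. So they hold for almost all real $(a,b)$. This contradicts Step~1.
\end{proof}

The two propositions hold for all small $t$. The first gives (F). The second gives
\[(1-tB)^2-4t^2AC=c(t)\bigl((1-t\tilde B)^2-4t^2\tilde A\tilde C\bigr),\qquad c(t)=1+c_1t+c_2t^2+\cdots,\]
with $c$ rational and independent of $y$. As $B$ and $\tilde B$ have no constant term, the coefficient of $t$ gives $c_1=0$ and $B=\tilde B$. That of $t^2$ gives $4(\tilde A\tilde C-AC)=c_2$. If $c_2\neq0$, the coefficients of $t^3$ and $t^4$ force $\tilde B$ and $\tilde A\tilde C$ to be constant, against \ref{H}. This proves (D).\qed

\subsection{Proof of Theorem~\ref{thm:fixed}}

By Lemma~\ref{lem:wronskian} it is enough to treat one value of $t$, which we take small. Then $y_3^+<y_3^-$. In case (b) we also have $y_2^+<y_2^-$. The symbols $X,Y,\gamma,\eta,u$ without a sign refer to $\cQ^+$. In case (a) we choose $t$ so that $\gamma/\eta$ is irrational.

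Let $F^\pm(x)$ count the walks absorbed on the outer half-line of $\cQ^\pm$, or at the apex from the interior of $\cQ^\pm$. By \eqref{eq:lift}, $u^\pm=-F^\pm(X^\pm)$, which is symmetric about $\gamma^\pm/2$. Let $X_0^\pm(y)<X_1^\pm(y)$ be the two roots of the kernel for $y_2^\pm<y<y_3^\pm$. Near $\om=\eta/2$, define
\[\Delta(\om)=1-t\beta(Y)-t\alpha^+(Y)X-t\alpha^-(Y)X_0^-(Y),\qquad\rho(\om)=\frac{\Delta(\eta-\om)}{\Delta(\om)}.\]
Both are non-zero elements of the quadratic extension $\K(\sqrt{d^-(Y)})$. The key point is that the jump of $D$ around $y_3^+$ satisfies a \emph{scalar} equation.

\begin{lem}\label{lem:jump}
The function $\delta(\om)=u(\om)-u(\om-\eta)$ is meromorphic near $[\eta/2,\eta/2+\gamma]$ and is not identically zero. Near $\eta/2$,
\begin{equation}\label{eq:jump}
\delta(\om+\gamma)=\rho(\om)\delta(\om),\qquad D(\om)=D(\om-\eta)+\delta(\om)/\Delta(\om).
\end{equation}
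\end{lem}

\begin{proof}
\emph{Continuation.} Suppose that $D$ and $G^\pm$ continue meromorphically along $[0,y_*)$, where $1<y_*\leq y_3^+$. Write $y_*=Y^\pm(\om_*^\pm)$ with $0<\om_*^\pm\leq\eta^\pm/2$. Then $u^\pm$ is meromorphic along $(-\om_*^\pm,\om_*^\pm)$ and $[0,\gamma^\pm/2]$. By symmetry it is meromorphic along $(-\om_*^\pm,\gamma^\pm+\om_*^\pm)$, which contains $\om_*^\pm$.

Regard $w=u^-+R_H$ as a function of $y$, through $0<\om^-<\eta^-/2$. As in \eqref{eq:Delta}, $\Delta D=u+w$. If $y_*<y_3^+$, this continues $D$, and then $G^\pm$, beyond $y_*$. So we may take $y_*=y_3^+$. Then $u$ is meromorphic along $(-\eta/2,\gamma+\eta/2)$. Since $y_3^+<y_3^-$, the function $w$ is meromorphic in $y$ at $y_3^+$, so its lift is invariant under $\om\mapsto\eta-\om$.

Using $u(\om+\gamma)=u(-\om)$, we have just to the left of $\eta/2$
\[u(\om)+w=\Delta(\om)D(\om),\qquad u(\om+\gamma)+w=\Delta(\eta-\om)D(\om).\]
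These continue $D$ across $\pm\eta/2$, and $u$ across $\gamma+\eta/2$ and $-\eta/2$. Replacing $\om$ by $\eta-\om$ and using the symmetries gives
\[u(\om-\eta+\gamma)+w=\Delta(\eta-\om)D(\om-\eta),\qquad u(\om-\eta)+w=\Delta(\om)D(\om-\eta).\]
Subtracting eliminates $w$ and gives \eqref{eq:jump}.

\emph{Non-vanishing.} Let $(x,y)=(X,Y)(\om)$ with $\eta/2<\om<(\eta+\gamma)/2$. Multiply the weight of each step $(i,j)$ of $S^+$ by $tx^iy^j$. This gives a probability law, and the chosen arc of the oval is the one on which both coordinates of its mean are positive. Suppose that the series $D(y)$ converges. The walks whose last step leaves $H$ towards $\cQ^+$ then have finite total mass $tx\alpha^+(y)D(y)$. Continue them according to this law. The mass which ever reaches one of the two axes is $G^+(y)+F^+(x)$. Therefore
\[\delta(\om)=tx\alpha^+(y)D(y)-G^+(y)-F^+(x)\]
is the mass which stays in the interior for ever. This mass is positive. Indeed, by \ref{H} the set $S^+$ contains $\mathsf E$, $\mathsf N$ or $\mathsf{NE}$, as well as an upward and a rightward step. So from any interior point the walk can move far from both axes, and the law of large numbers then applies.

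It remains to find a point of the arc at which $D$ converges. Under the first alternative in (C2), take the point of the oval with $y=x^{2/3}$ and $x$ large. Comparing exponents shows that the mean is positive in both coordinates. As $S^+$ contains $\mathsf E$ or $\mathsf{NE}$, we have $y=O(t^{-2/3})$. But $D$ converges for $y<c/t$, with $c>0$ independent of $t$.

Under the second alternative, $\Delta\geq(\sqrt{d^+}+\sqrt{d^-})/(2y)>0$ for $1\leq y<y_3^+$. The continuation above then creates no pole. By Pringsheim's theorem $D$ converges on $[0,y_3^+)$, and any point of the arc will do.
\end{proof}

\begin{lem}\label{lem:chi}
Let $\rho^*$ be the conjugate of $\rho$ over $\K$. For small $t$, the function $\chi=\rho^*/\rho$ is non-constant.
\end{lem}

\begin{proof}
With $\Delta_{ij}=1-t\beta-t\alpha^+X_i^+-t\alpha^-X_j^-$, we have $\chi=\Delta_{00}\Delta_{11}/(\Delta_{01}\Delta_{10})$. Since $\chi^*=1/\chi$, a constant value must be $\pm1$. The difference of the numerator and the denominator is $-t^2\alpha^+\alpha^-(X_1^+-X_0^+)(X_1^--X_0^-)\neq0$. As $t\to0$ we have $tX_0^\pm\to0$ and $tX_1^\pm\to1/A^\pm$. So their sum tends to $(2-\alpha^+/A^+)(2-\alpha^-/A^-)-2$, which is non-zero by (C1).
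\end{proof}

Suppose now that $D$ is D-algebraic. By \eqref{eq:jump}, so is $\delta$.

\paragraph{Irrational ratio $\gamma/\eta$.}
Continue \eqref{eq:jump} along a line just above the real axis, and let $\rho_k$ be the resulting branch of $\rho(\om+k\gamma)$. If $\kappa=\delta'/\delta$ satisfies $P(\kappa)=0$, with constant coefficients, then so does
\[\kappa(\om+n\gamma)=\kappa+r_n,\qquad r_n=\sum_{k<n}\rho_k'/\rho_k.\]
By Lemma~\ref{lem:descent}, the $r_n$ satisfy a common equation with constant coefficients. They are algebraic over $\K$, so their conjugates satisfy it too.

The functions $d^-(Y(\om+k\gamma))$ are multiplicatively independent modulo squares of $\K$. To see this, note that the points of the torus where $d^-(Y)$ has odd order form a non-empty finite set. Choose $\om_*$ in it such that no $\om_*-k\gamma$ with $k>0$ belongs to it. Then a product of distinct factors with largest index $k$ has odd order at $\om_*-k\gamma$.

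We may therefore conjugate the $\rho_k$ independently. Conjugating $\rho_k$ adds to $r_n$ the function $h_k=(\chi'/\chi)(\om+k\gamma)$, which is non-zero by Lemma~\ref{lem:chi}. The $k$th conjugation changes the sign of $h_k$ and fixes the other $h_l$, so the $h_k$ are linearly independent. This contradicts Lemma~\ref{lem:cube}.

\paragraph{Rational ratio $\gamma/\eta$.}
We are in case (b). Write $\gamma=ph$ and $\eta=qh$ with $p<q$ coprime. Let $\sigma\in(\eta/2,\eta)$ satisfy $Y(\sigma)=y_2^-$. It is the first ramification point of $\sqrt{d^-(Y)}$ to the right of $\eta/2$. Let $\Sigma$ be the set of $h\Z$-translates of the real ramification points, and fix $\om_0\in(\eta/2,\sigma)\setminus\Sigma$.

Consider a path from $\om_0$ to $\om_0+Nh$ which follows the real axis and passes above or below each point of $\Sigma$. For $0\leq j\leq N$, translate its final portion of length $jh$ so that it starts at $\om_0$. Continue $\rho,\Delta,\delta,D$ along this portion, and translate the resulting germs back to $\om_0$. Call them $\rho_j,\Delta_j,\delta_j,D_j$. By \eqref{eq:jump}, $\delta$ is single-valued along $[\om_0,\om_0+\gamma]$ and $D$ along $[\om_0-\eta,\om_0]$. Hence
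\[\delta_j=\rho_{j-p}\delta_{j-p}\quad(j\geq p),\qquad D_j=D_{j-q}+\delta_j/\Delta_j\quad(j\geq q),\]
and $D_0,\delta_0,\dots,\delta_{p-1}$ do not depend on the path.

For $j\geq q$, the sign of the square root in $\rho_j$ and $\Delta_j$ depends only on the choices made at points $\geq\sigma+(N-j)h$. Changing the choice at that one point reverses this sign and affects no smaller index. So we may fix the signs for $j<q$, and then \emph{prescribe all signs for $q\leq j\leq N$ arbitrarily}, in increasing order of $j$.

Take $N=npq$. For $j\geq q$, use a fixed $q$-periodic choice of determinations, except at the indices $j=p+ipq$ with $1\leq i<n$, where we leave the sign free. These indices are multiples of $p$ but not of $q$. In the sum $D_N=D_0+\sum_{m=1}^{np}\delta_{mq}/\Delta_{mq}$, the free signs thus affect only the numerators with $p\mid m$. We obtain
\[D_N=r_n+\frac{\delta_{pq}}{\Delta_q}\sum_{l=1}^{n-1}\lambda_1\cdots\lambda_l,\qquad\lambda_i=\prod_{iq\leq k<(i+1)q}\rho_{kp},\]
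where $r_n$ does not depend on the free signs. Each $\lambda_i$ can be chosen freely in a fixed pair $\{\lambda,\lambda\chi\}$, where $\chi$ now denotes a translated branch of the function in Lemma~\ref{lem:chi}.

As $\chi$ is non-constant, $\Lambda=\lambda^L\chi$ is non-constant for $L=2$ or $L=3$. Cut the sequence $(\lambda_i)$ into blocks of length $L$. Let each block begin with $(\lambda,\lambda\chi)$ or $(\lambda\chi,\lambda)$, followed by $\lambda$ if $L=3$. Switching block number $l\geq0$ changes a single term of the sum, and adds to $D_N$ the function
\[h_l=(\delta_{pq}/\Delta_q)\,\lambda(\chi-1)\Lambda^l,\]
whatever the other blocks are. The $h_l$ are linearly independent, and all the $D_N$ are translated branches of $D$. This contradicts Lemma~\ref{lem:cube} and completes the proof.\qed

\appendix

\section{Properties of D-algebraic functions}\label{app:DA}

A function is D-algebraic in a variable if it and its derivatives in that variable generate a field of finite transcendence degree. It then satisfies a non-trivial polynomial differential equation with constant coefficients. Such an equation is preserved by continuation and by translation.

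\begin{lem}\label{lem:wronskian}
There are non-zero differential polynomials $W_n$ with integer coefficients such that $f$ is D-algebraic if and only if $W_n(f)=0$ for some $n$. In particular, one of our series is D-algebraic in $y$ if and only if it is so for every admissible $t$.
\end{lem}

\begin{proof}
Let $W_n(f)$ be the Wronskian of the monomials of degree at most $n$ in $f,\dots,f^{(n)}$. It vanishes exactly when these are linearly dependent over the constants. It is a non-zero polynomial because differentially transcendental functions exist. An identity $W_n(f)=0$ can be specialized in $t$. Conversely, if it holds for uncountably many $t$, it holds identically.
\end{proof}

The next lemma is an elementary form of an obstruction familiar from parametrized Galois theory \cite{HS}.

\begin{lem}\label{lem:cube}
Let $h_0,h_1,\dots$ be germs which are linearly independent over $\C$, and let $P$ be a differential polynomial. Suppose that for every $n$ there is a germ $r_n$ such that $P(r_n+\sum_{k\in I}h_k)=0$ for all $I\subset\{0,\dots,n-1\}$. Then $P=0$.
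\end{lem}

\begin{proof}
Suppose that $P$ has degree $m\geq1$, and let $\mathsf M\neq0$ be the multilinear polarization of its top homogeneous part. An $m$-fold finite difference gives $\mathsf M(h_{k_1},\dots,h_{k_m})=0$ for all distinct indices. Fix $k_2,\dots,k_m$. The resulting linear differential operator in the first argument has infinitely many independent solutions, so it is zero. Repeating this for each argument gives $\mathsf M=0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:descent}
The solutions of a non-zero differential polynomial with D-algebraic coefficients satisfy a common non-trivial equation with constant coefficients.
\end{lem}

\begin{proof}
Work over the differential field generated by the coefficients. By the Ritt--Raudenbush theorem \cite[Chap.~VII]{Ka}, the radical differential ideal generated by the polynomial is a finite intersection of prime differential ideals. A generic zero of each prime is D-algebraic over this field, hence over $\C$. So each prime contains a non-zero polynomial with constant coefficients. Take their product.
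\end{proof}

\begin{lem}[{\cite{HS}, \cite[Sec.~3]{DHRS}}]\label{lem:HS}
Let $\gamma/\eta$ be irrational, and let $f$ be meromorphic on $\C$ with $f(\om+\gamma)-f(\om)=b_0\in\K$. If $f$ is D-algebraic, then $\mathsf Lb_0=g(\om+\gamma)-g(\om)$ for some $g\in\K$ and some non-zero linear differential operator $\mathsf L$ with constant coefficients. In particular, no orbit of the translation by $\gamma$ on the torus contains exactly one pole of $b_0$.
\end{lem}

\section{Proof of Theorem~\ref{thm:main}: the length variable}\label{app:t}

Assume (F) and (D). Fix boundary weights, an admissible $t$, and $x_0,y_0\in(0,1)$ with $tS_k(x_0,y_0)\neq1$ for all $k$. We show that the values at this point of all $t$-derivatives of $Q_k$, $D_H$ and $O$ lie in a field $L$ of finite transcendence degree over $\mathbb Q$. This suffices. Indeed, for each series, some non-zero polynomial with rational coefficients then vanishes on its derivatives at that point. There are countably many such polynomials, so one of them vanishes on a set of points of positive measure, and hence identically.

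\paragraph{Uniqueness.}
Call a \emph{solution} a family of functions $D_H,G_s$, holomorphic near the closed unit disc and vanishing at $0$, together with numbers $O,g_\cQ$, which satisfies \eqref{eq:line}, \eqref{eq:apex} and \eqref{eq:lift}. If the starting monomial is removed, the only solution is zero.

Indeed, the right side $N$ of \eqref{eq:sector} vanishes on the kernel curve in the bidisc. So $Q=N/(1-tS)$ is holomorphic there and divisible by $xy$. Its coefficients are summable, since $1-tS$ has no zero on $|x|=|y|=1$. The equations now say that a summable function on the fan is fixed by $t$ times the transition operator. This operator has norm less than $1$, so the function is zero.

\paragraph{The differentiated system.}
Differentiate the equations $n$ times in $t$, keeping $y$ fixed and letting $x$ move on the kernel curve. The $n$th derivatives of $D_H,G_s,O,g_\cQ$ satisfy the same linear system with new inhomogeneous terms. These are combinations of derivatives of lower order in $t$, and of their $\om$-derivatives. The coefficients are polynomials in $X^{\pm1}$, $Y^{\pm1}$, $1/\partial_xS$, $1/X'$ and their derivatives, defined over the field generated by $t$ and the weights.

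Let $\mathcal P\subset\C$ be a finite union of orbits under $\om\mapsto\om+h$, $\om\mapsto\om+2i\pi$ and $\om\mapsto-\om$. Take it to contain the zeros and poles of all $X,Y,X',Y',\Delta_H$, and the points where some $Y$ equals $x_0$ or $y_0$. In particular it contains $0$ and each $\gamma/2$.

Multiply the polynomial $(T-1)\mathsf P(T)$ of Section~\ref{sec:shape} by its finitely many images under $\om\mapsto\om+h$ and $(\om,T)\mapsto(-\om,T^{-1})$, clearing powers of $T$. The corresponding space $\mathcal M$ of Lemma~\ref{lem:cyclic} contains $\K$ and is stable under these two changes of variable. It is also stable under $\mathrm d/\mathrm d\om$, because $\K[T]$ is commutative. By induction on $n$, the argument of Section~\ref{sec:shape} shows that the lifts of the $n$th derivatives belong to $\mathcal M$ and have all their poles in $\mathcal P$.

\paragraph{The field $L$.}
We use the notation of the proof of Lemma~\ref{lem:cyclic}. Add finitely many orbits to $\mathcal P$, so that it contains the poles of $\zeta$, the projections of the zeros and poles of all $f_j$, $\lambda_j$ and $\lambda_i-\lambda_j$ ($i\neq j$), and a point over which $\mathfrak Y$ is unramified. Let $\mathcal R\subset\K'$ be the finitely generated algebra of functions with no pole outside $\mathcal P$. The proof of the lemma divides only by $f_j$, $\lambda_j$ and $\lambda_i-\lambda_j$. So all our lifts lie in $\sum_j\mathcal R[\zeta]f_j$.

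Expand $\zeta$, the $f_j$, all $X$ and $Y$, and finitely many generators of $\mathcal R$ in Puiseux series in $\om$, at every point above $\mathcal P$. All their coefficients lie in one field $L$ of finite transcendence degree. Indeed, there are finitely many such points modulo $\tau$, and $\tau\zeta=\zeta+1$, $\tau f_j=\lambda_jf_j$. At each point, the differential equations of the elliptic functions, of $\zeta$ and of the $f_j$ determine the expansions from finitely many constants. We also put $t$, $x_0$, $y_0$ and the weights in $L$.

Let $\pi:\C\to L$ be an $L$-linear projection. Each of our lifts $f$ is a $\C$-linear combination of functions whose expansions have coefficients in $L$ and which have no pole outside $\mathcal P$. Apply $\pi$ to the coefficients of this combination. We get a function $\pi f$ whose expansions above $\mathcal P$ are those of $f$, with $\pi$ applied termwise. Its expansions agree at all points over the chosen unramified point, so it is a function on the cylinder. It is even if $f$ is even. It is holomorphic wherever $f$ is, and it vanishes at each point of $\mathcal P$ where $f$ does.

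Suppose that $\pi$ fixes all derivatives of order less than $n$. The $n$th system can be checked on expansions at points of $\mathcal P$, where it is linear with coefficients in $L$. So $\pi$ maps its solution to a solution. By uniqueness, $\pi$ fixes the $n$th derivatives too. By induction, all derivatives of $O$ and $g_\cQ$ lie in $L$, as do those of $D_H$ and $G_s$ at $x_0$ and $y_0$. By \eqref{eq:sector}, the same holds for $Q_k(x_0,y_0)$.\qed

\end{document}
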